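# A short proof that systems with a first integral or a Lyapunov function are linear-gradient systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLachlan, Quispel, and Robidoux showed that an ODE which conserves or dissipates a Morse function $V$ has the form $\dot x=L(x)\nabla V(x)$, with $L$ locally bounded and antisymmetric or negative (semi)definite. We prove all cases together in a few lines, without the Morse lemma or any change of coordinates. The idea is that $dV/dt$ attains its maximum at every critical point of $V$. We also identify exactly where the negative definite case, as originally worded, needs a qualification.

## I. Introduction

A conservation or dissipation law is a single scalar condition on a vector field. By a theorem of McLachlan, Quispel, and Robidoux [6], it can be turned into a factorization of the vector field that displays the law. Our purpose is to reduce the proof of this theorem to first-order calculus.

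For an ordinary differential equation (ODE) $\dot x=f(x)$ on $\mathbb R^n$ and a function $V$, write
$$v:=\nabla V,\qquad \dot V:=f\cdot v .$$
The theorem concerns three classes of systems. In each of the following examples $V=\frac12(x_1^2+x_2^2)$.

**(a) Systems with a first integral.** Here $\dot V=0$ everywhere.

*Example 1.* The oscillator $\dot x_1=x_2$, $\dot x_2=-x_1$.

**(b) Systems with a weak Lyapunov function.** Here $\dot V\le0$ everywhere.

*Example 2.* The damped oscillator $\dot x_1=x_2$, $\dot x_2=-x_1-x_2$, for which $\dot V=-x_2^2$.

**(c) Systems with a strong Lyapunov function.** Here $\dot V<0$ wherever $f\neq0$.

*Example 3.* [6] The system $\dot x_1=-x_2-x_1^3$, $\dot x_2=x_1-x_2^3$, for which $\dot V=-x_1^4-x_2^4$.

Where $v\ne0$, solving $f=Lv$ is linear algebra, and a solution is written down in [6]. It involves division by $|v|^2$, so the analytic content of the theorem is that $L$ stays bounded near the critical points of $V$. We obtain this bound by looking at $\dot V$ instead of $V$. In all three classes $\dot V\le0$, so a critical point of $V$, even a saddle, is a maximum of $\dot V$.

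Section II contains the theorem and its proof, and Section III treats maps. Section IV sets out what has been simplified.

## II. Linear-gradient systems

**Theorem 1.** *Let $f$ be $C^r$, $r\ge1$, and let $V$ be a $C^{r+1}$ Morse function with $\dot V\le0$. On the set $R=\{x\mid\nabla V(x)\ne0\}$ there is a $C^r$ matrix function $L$, bounded near every point of $\mathbb R^n$, such that*
$$f(x)=L(x)\nabla V(x),\tag{1}$$
*and*

- *(a) $L$ is antisymmetric at each point of $R$ where $\dot V=0$;*
- *(b) $L$ is negative semidefinite at each point of $R$;*
- *(c) $L$ is negative definite at each point of $R$ where $\dot V<0$.*

**Remarks:**

1. "Morse" means that the Hessian $D^2V$ is invertible wherever $v=0$. Definiteness refers to the quadratic form $w^tLw$ and does not require $L$ to be symmetric. "Bounded near $p$" means bounded on $N\cap R$ for some neighbourhood $N$ of $p$, and critical points $p$ are included. We use the Euclidean norm and its operator norm.

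2. Theorem 1 contains cases (a) and (b) of [6, Theorem 1], as well as the pointwise version in [6, Remark 4]. For a strong Lyapunov function it makes $L$ negative definite at every point of $R$ where $f\ne0$. This is all of $R$ if every equilibrium is a critical point of $V$.

3. That proviso is not written in case (c) of [6], but it is necessary. If $f=0$ and $v\neq0$ at some point, then any solution of (1) has $v^tLv=0$ there (see Example 4). Thus Theorem 1 gives a negative definite matrix at every point of $R$ at which one exists.

4. The representation in case (a) is due to Quispel and Capel [9]. The general theorem was announced in [6], along with formula (2) below, and the proofs were deferred to [7]. There the conservative and dissipative cases are separate results, Propositions 2.1 and 2.8. For their statements we rely on the accounts in [8,10].

5. Later work asks for more structure under stronger hypotheses. Bárta, Chill, and Fašangová [2] obtain a symmetric definite matrix away from critical points. Brooks and Maas [3] determine when a symmetric definite matrix can be chosen regular across them. Cieliebak [4] obtains a smooth definite matrix, not necessarily symmetric, when $-\dot V\ge\delta\,(|f|^2+|v|^2)$ with $\delta>0$. These results do not contain Theorem 1 (see Example 6).

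**Proof of Theorem 1.** On $R$ define the $C^r$ matrix function
$$L=\frac{fv^t-vf^t+(f\cdot v)\,\mathrm{Id}}{|v|^2}.\tag{2}$$
The last two terms of the numerator cancel on $v$, the first two form an antisymmetric matrix, and each has norm at most $|f||v|$. Hence
$$Lv=f,\qquad L+L^t=\frac{2\,f\cdot v}{|v|^2}\,\mathrm{Id},\qquad \|L\|\le 3\,\frac{|f|}{|v|}.\tag{3}$$
This gives (1), (a), (b), and (c). Since $L$ is continuous on the open set $R$, it remains to bound $|f|/|v|$ near a critical point $p$.

Let $H=D^2V(p)$. The $C^1$ function $\dot V=f\cdot v$ is nonpositive and vanishes at $p$, so it has a maximum there. Therefore
$$0=\nabla\dot V(p)=Hf(p)+Df(p)^t\,v(p)=Hf(p).\tag{4}$$
As $H$ is invertible, $f(p)=0$, and so $|f(x)|\le K|x-p|$ near $p$ for some constant $K$. Also $H^{-1}v(x)=x-p+o(|x-p|)$, by the definition of $H$. Consequently, for $x$ near $p$,
$$|f(x)|\le K|x-p|\le 2K\|H^{-1}\|\,|v(x)|.\qquad\blacksquare$$

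The following examples mark the limits of the theorem. The proof does not depend on them.

*Example 4. An equilibrium that is not a critical point.* Take $n=1$, $V=x^2/2$, and $f=-x(x-1)^2$. Then $\dot V=-x^2(x-1)^2$ is negative wherever $f\neq0$. The only solution of (1) is $L=-(x-1)^2$, which vanishes at $1\in R$. So case (c) of [6] is false without the proviso in Remark 2.

*Example 5. The hypotheses are needed for the bound.* Again take $n=1$. For $V=x^4/4$ and $f=-x$, the critical point is degenerate and necessarily $L=-x^{-2}$. For $V=x^2/2$ and $f=-x^{1/3}$, the vector field is continuous but not $C^1$, and necessarily $L=-|x|^{-2/3}$.

*Example 6. Symmetric matrices do not suffice.* If $M$ is symmetric and negative semidefinite with $Mv=f$, then
$$|f|^2=v^tM^2v\le\|M\|\,|\dot V|.$$
In Example 3 we have $|\dot V|\le|x|^4$, and $|f|/|x|\to1$ as $x\to0$. Every such $M$ is therefore unbounded near the origin, and the hypothesis of [4] also fails there. The matrix (2) is bounded near the origin and negative definite for all $x\ne0$.

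## III. Discrete gradients and linear-gradient maps

The identities (3) hold for any two vectors $f$ and $v\ne0$, so they also yield the discrete-time theorem of [6].

**Definition 1.** [5] *A discrete gradient of $V$ is a continuous function $\bar v(x,x')$ satisfying $\bar v(x,x)=\nabla V(x)$ and $\bar v(x,x')\cdot(x'-x)=V(x')-V(x)$.*

**Theorem 2.** *Let $\tau>0$, and let $\bar v$ be a discrete gradient of $V$. Suppose that a step $x\mapsto x'$ satisfies*
$$\frac{x'-x}{\tau}=\tilde L\,\bar v(x,x').\tag{5}$$
*Then $V(x')=V(x)$ if $\tilde L$ is antisymmetric, $V(x')\le V(x)$ if $\tilde L$ is negative semidefinite, and $V(x')<V(x)$ if $\tilde L$ is negative definite and $x'\neq x$. Conversely, a step with $\bar v(x,x')\ne0$ that obeys one of these three relations satisfies (5) with an $\tilde L$ of the corresponding type.*

**Proof.** Equation (5) gives $V(x')-V(x)=\tau\,\bar v^t\tilde L\bar v$, and it forces $\bar v\ne0$ when $x'\ne x$. For the converse, apply (2) and (3) to the vectors $f=(x'-x)/\tau$ and $v=\bar v$, whose inner product is $(V(x')-V(x))/\tau$. $\blacksquare$

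## IV. Concluding remarks

(i) The simplification lies in the treatment of critical points. Formula (2) belongs to [6], and the reduction to a bound on $|f|/|v|$ occurs in the proof of [7, Proposition 2.1], as reported in [8]. As we recall that proof (we have not been able to recheck its text), it obtains the bound by passing to the coordinates supplied by the Morse lemma. The argument in [4] uses the Morse lemma, a matrix factorization of the vector field, and a partition of unity.

Here the single line (4) takes the place of the normal form. No chart is constructed, nothing is transformed back, and there is no loss of derivatives to track, even for $r=1$. The same line serves for integrals and for both kinds of Lyapunov function, and for critical points of every index.

(ii) The ingredients are standard. It is folklore that differentiating $f\cdot\nabla V=0$ shows a nondegenerate critical point of an integral to be an equilibrium. Equation (4) is that computation, with the first-derivative test allowing an inequality in place of the identity. First-order expansions about a common zero of $f$ and $v$ also appear in [3, Section 5], where $f(p)=0$ is a hypothesis. Our contribution is the observation that these steps alone prove the whole theorem.

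(iii) Theorem 1 asserts that $L$ is bounded at critical points, not that it is continuous there. In Example 2 the symmetric part of (2) is $-x_2^2|x|^{-2}\,\mathrm{Id}$, which has no limit at the origin. Choosing a different $L$ that extends smoothly, under further hypotheses, is a separate question; see [6, Remark 5] and [3,4].
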